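# The Gromov–Hausdorff closure of globally hyperbolic spacetimes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bykov, Minguzzi and Suhr proved that Gromov–Hausdorff limits of Lorentzian length spaces are Lorentzian length spaces. We introduce a strictly stronger property, *pivoting*, and prove that it too is stable. It characterizes exactly the limits of smooth globally hyperbolic spacetimes. It holds in every length space whose points are accumulated by their chronological futures and pasts. Consequently every such length space is a limit of smooth globally hyperbolic spacetimes of any prescribed dimension $n\ge3$. The bound $n\geq3$ is optimal, and some Lorentzian length spaces are not limits of smooth globally hyperbolic spacetimes at all.

## 1. Introduction

### 1.1 Setting

A *space* means a countably generated Lorentzian metric space in the sense of [BMS]. This is a set $X$ with a function $d:X\times X\to[0,\infty)$ such that, writing $x\ll y$ for $d(x,y)>0$:

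- $d(x,z)\ge d(x,y)+d(y,z)$ whenever $x\ll y\ll z$;
- the functions $d(p,\cdot)$ and $d(\cdot,p)$ separate points;
- in some topology, $d$ is continuous and the sets $I^+(x)\cap I^-(y)$ are relatively compact;
- there is a *generating sequence* $(p^k)$, meaning that each $x$ satisfies $p^a\ll x\ll p^b$ for some $a,b$.

A space with a chosen generating sequence is *sequenced*. Write $x\le y$ if $d(p,x)\le d(p,y)$ and $d(x,p)\ge d(y,p)$ for all $p$, and let $J^\pm$ be the corresponding futures and pasts.

We use the following facts from [BMS, §§2–4]. The topology is unique, locally compact, separable and metrizable. The relation $\le$ is a closed partial order containing $\ll$, and the reverse triangle inequality holds for $x\le y\le z$. The set $J^+(K)\cap J^-(K)$ is compact for compact $K$.

A continuous, strictly increasing curve $\sigma$ is *maximal* if $d(\sigma(a),\sigma(b))+d(\sigma(b),\sigma(c))=d(\sigma(a),\sigma(c))$ for all $a<b<c$. A space is a *length space* if any $x\ll y$ are joined by a maximal curve. We call it *gapless* if $x\in\overline{I^+(x)}\cap\overline{I^-(x)}$ for every $x$.

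A *spacetime* means a smooth globally hyperbolic spacetime, not necessarily connected. Spacetimes are gapless length spaces, by [BMS, §§2–3] and the Avez–Seifert theorem, and $\le$ is their usual causal relation.

For a sequenced space put
$$I_\varepsilon^m(X)=\{x: d(p^a,x)\ge\varepsilon,\ d(x,p^b)\ge\varepsilon\text{ for some }a,b\le m\}.$$
An *$(m,\varepsilon)$-quasi-correspondence* is a relation $R\subset X\times X'$ such that:

- $(p^a,p'^a)\in R$ for $a\le m$;
- the projections of $R$ contain $I^m_\varepsilon(X)$ and $I^m_\varepsilon(X')$;
- $\operatorname{dis}R:=\sup\{|d(x,y)-d'(x',y')|:(x,x'),(y,y')\in R\}<\varepsilon$.

Related points are called *partners*. A sequence $X_j$ *GH-converges* to $X$ if, for all $m$ and $\varepsilon$, such a relation between $X_j$ and $X$ exists for all large $j$.

In [BMS], $R$ must also be a compact subset of $X^m\times X'^m$, where $X^m$ is the closure of the union of $p^1,\dots,p^m$ and the chronological diamonds between them. This gives the same convergence. Indeed, partners of points of $I^m_\varepsilon$ lie in those diamonds, so one can intersect $R$ with $X^m\times X'^m$ and take the closure.

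### 1.2 Previous results

Noldus [N] and Bombelli–Noldus [BN] began the study of limit spaces of spacetimes, and [BN] proves stability of a path-metric property under additional uniform conditions. Minguzzi and Suhr [MS] proved that the length and prelength properties are GH-stable for bounded spaces. Bykov, Minguzzi and Suhr extended this to sequenced spaces [BMS, §6.5]. In particular, every GH-limit of spacetimes is a length space.

Less is known in the converse direction. Mondino and Sämann [MoS] showed, for their own notion of convergence, that continuous causally plain globally hyperbolic metrics are limits of smooth ones. Müller [Mü] asked how large the closure of the spacetimes is among globally hyperbolic length spaces with a lower curvature bound. To my knowledge, neither a characterization of the closure nor a smooth approximation theorem for abstract Lorentzian length spaces was known.

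In Riemannian geometry, every compact length space is a limit of surfaces (Cassorla [C]; see also Ferry–Okun [FO]). We shall see that the literal Lorentzian analogue is false, and we determine the correct one.

### 1.3 New results

A *clock* on $X$ is a continuous, strictly increasing function $\tau:X\to\mathbb R$ such that $J^+(K)\cap\{\tau\le t\}$ and $J^-(K)\cap\{\tau\ge t\}$ are compact for all compact $K$ and all $t$. A *worldline* is an order-preserving map $\gamma:\mathbb R\to X$ with $\tau(\gamma(t))=t$.

Section 2 shows that clocks exist and that worldlines are continuous. It also shows that the set $\mathcal W(X)$ of worldlines, with the compact-open topology, is independent of the clock up to reparametrization. For $\mathcal C\subset\mathcal W(X)$, let $\mathcal C_x$ be the set of members of $\mathcal C$ passing through $x$.

**Definition.** A space $X$ is *pivoting* if there is a closed set $\mathcal C\subset\mathcal W(X)$ such that:

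- **(P1)** $\mathcal C_x\neq\emptyset$ for every $x\in X$.
- **(P2)** If $x\ll x'$, $\gamma\in\mathcal C_x$ and $\gamma'\in\mathcal C_{x'}$, there is $\sigma\in\mathcal C_x\cap\mathcal C_{x'}$, maximal between $x$ and $x'$, that lies in the connected component of $\gamma$ in $\mathcal C_x$ and in the connected component of $\gamma'$ in $\mathcal C_{x'}$.

Thus $\gamma$ can be turned about $x$ into a maximizer, which can then be turned about $x'$ into $\gamma'$. Every pivoting space is a length space.

**Theorem A.** *Let $X$ be a sequenced space and let $n\ge3$. The following are equivalent.*

1. *$X$ is a GH-limit of spacetimes, of arbitrary and possibly varying dimensions.*
2. *$X$ is a GH-limit of gapless length spaces.*
3. *$X$ is a GH-limit of pivoting spaces.*
4. *$X$ is pivoting.*
5. *$X$ is a GH-limit of $n$-dimensional spacetimes with compact Cauchy hypersurfaces.*

*If $X$ is connected, the spacetimes in (5) can be chosen connected.*

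**Theorem B.** *Every gapless length space is pivoting. Hence, for each $n\geq 3$, a gapless sequenced space is a length space if and only if it is a GH-limit of $n$-dimensional spacetimes.*

**Theorem C.** *Both inclusions*
$$\{\text{gapless length spaces}\}\subset\{\text{pivoting spaces}\}\subset\{\text{length spaces}\}$$
*are strict, even among connected spaces. Moreover, Minkowski space $\mathbb R^{1,2}$ is not a GH-limit of two-dimensional spacetimes.*

For limits of spacetimes or of gapless length spaces, these theorems strictly strengthen the conclusion of the stability theorem of [BMS], and show that the new conclusion is best possible.

Theorem B applies to spacetimes of every dimension and to Lorentzian products $\mathbb R\times Z$ over proper geodesic metric spaces $Z$. It also applies to the separable length metric spacetimes of Braun–McCann [BM] satisfying their first standing assumption. By [BMS, §5.2], these are length spaces with a timelike curve through every point. We claim no control on the curvature or the topology of the approximating spacetimes.

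## 2. Clocks and worldlines

Clocks and worldlines make sense on any locally compact separable metric space $(Y,\rho)$ with a closed partial order.

**Lemma 1.** *Let $\tau$ be a clock on $Y$.*

(a) *For compact $K\subset Y$, the worldlines meeting $K$ are equicontinuous on bounded intervals and form a compact set. In particular, $\mathcal W(Y)$ is a subspace of the separable metrizable space $C(\mathbb R,Y)$.*

(b) *If $\tau'$ is another clock, reparametrization is a homeomorphism between the two spaces of worldlines.*

*Proof.* (a) These worldlines map $[-T,T]$ into the compact set
$$(J^+(K)\cup J^-(K))\cap\{|\tau|\le T\}.$$
Suppose that $x_i\le y_i$ lie in this set and $\tau(y_i)-\tau(x_i)\to0$. Any limit pair satisfies $x\le y$ and $\tau(x)=\tau(y)$, so $x=y$. Hence $\rho(x_i,y_i)\to0$, which proves equicontinuity. A locally uniform limit of worldlines meeting $K$ is again one, so Arzelà–Ascoli gives compactness.

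(b) For a $\tau$-worldline $\gamma$, the function $\tau'\circ\gamma$ is continuous and strictly increasing. It is onto, since otherwise a half of $\gamma$ would stay in a compact set, where $\tau$ is bounded. If increasing homeomorphisms of $\mathbb R$ converge locally uniformly to a homeomorphism, so do their inverses. Therefore $\gamma\mapsto\gamma\circ(\tau'\circ\gamma)^{-1}$ is continuous. Its inverse is continuous by symmetry. ∎

By (b), pivoting does not depend on the clock.

We now embed all spaces in a single ordered space. Let $Q$ be the set of $(u,v)\in[0,1]^{\mathbb N}\times[0,1]^{\mathbb N}$ for which
$$U=\sum_k2^{-k}u_k>0,\qquad V=\sum_k2^{-k}v_k>0.$$
Give $Q$ the metric $\sum_k2^{-k}(|u_k-u_k'|+|v_k-v_k'|)$. Put $(u,v)\le(u',v')$ if $u_k\le u'_k$ and $v_k\ge v'_k$ for all $k$.

The function $\Theta=\log(U/V)$ is a clock on $Q$. It is strictly increasing, and the sets $\{U\ge c,V\ge c\}$ are compact for $c>0$. On $J^+(K)\cap\{\Theta\le t\}$ we have $U\ge\min_KU$ and $V\ge e^{-t}U$, so this closed set is compact. The past case is symmetric.

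Given a space $X$ and a dense sequence $(s_k)$ in it, define $\Phi:X\to Q$ by
$$u_k=\frac{d(s_k,x)}{1+d(s_k,x)},\qquad v_k=\frac{d(x,s_k)}{1+d(x,s_k)}.$$
The image lies in $Q$ because $I^\pm(x)$ are nonempty and open. The map is continuous. By density, $\Phi(x)\le\Phi(y)$ if and only if $x\le y$, so $\Phi$ is injective. It is proper: if $U,V>2^{-l}$ at $\Phi(x)$, then $s_a\ll x\ll s_b$ for some $a,b\le l$.

Thus $\Phi$ is a closed embedding of ordered spaces, and $\Theta\circ\Phi$ is a clock on $X$. This is Minguzzi's construction of a Cauchy time function [Mi].

## 3. Pivoting is stable

**Proposition 2.** *A GH-limit of pivoting spaces is pivoting.*

*Proof.* First let $X_j\to X$ be any GH-convergent sequence. For large $j$ choose $(m_j,\varepsilon_j)$-quasi-correspondences $R_j\subset X_j\times X$, with $m_j\to\infty$ and $\varepsilon_j\to0$. Each point of $X$ has a partner for all large $j$.

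Fix a dense sequence $(s_k)$ in $X$. Choose $r_j\to\infty$ so that $s_1,\dots,s_{r_j}$ have partners $s_{j,1},\dots,s_{j,r_j}$, and complete these to a dense sequence in $X_j$. Use these sequences to regard $X_j$ and $X$ as closed subsets of $Q$. Partners are then at distance at most $2\varepsilon_j+2^{1-r_j}$ in $Q$. We claim:

- **(E1)** Every $x\in X$ is a limit of points $x_j\in X_j$.
- **(E2)** If $x_j,y_j\in X_j$ converge along a subsequence to $x,y\in Q$, then $x,y\in X$, and $d_j(x_j,y_j)\to d(x,y)$ along that subsequence.

For (E1), take partners. For (E2), the point $x$ has nonzero coordinates $u_k$ and $v_l$, so $s_{j,k}\ll x_j\ll s_{j,l}$ for large $j$. Choose $p^a\ll s_k$ and $p^b\gg s_l$. For large $j$,
$$d_j(p^a_j,x_j)\ge d_j(p_j^a,s_{j,k})\ge d(p^a,s_k)-\varepsilon_j\ge\varepsilon_j,$$
and likewise $d_j(x_j,p^b_j)\ge\varepsilon_j$. So $x_j$ has a partner $\bar x_j\in X$. Then $\bar x_j\to x$, and $x\in X$ because $X$ is closed. The same holds for $y$. Now (E2) follows from $|d_j(x_j,y_j)-d(\bar x_j,\bar y_j)|<\varepsilon_j$ and the continuity of $d$.

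Suppose now that $\mathcal C_j\subset\mathcal W(X_j)\subset\mathcal W(Q)$ satisfies (P1) and (P2). Since $\mathcal W(Q)$ is separable and metrizable, we may pass to a subsequence along which $\mathcal C_j$ converges in Kuratowski's sense to a closed set $\mathcal C$. This means that every member of $\mathcal C$ is a limit of members of $\mathcal C_j$, and that every subsequential limit of such members lies in $\mathcal C$. By (E2), $\mathcal C\subset\mathcal W(X)$.

Given $x\in X$, take $x_j\to x$ and $\gamma_j\in(\mathcal C_j)_{x_j}$. By Lemma 1, a subsequence converges to a member of $\mathcal C_x$. This proves (P1).

For (P2), let $\gamma,\gamma'\in\mathcal C$ and $x=\gamma(s)\ll x'=\gamma'(t)$. Choose $\gamma_j,\gamma_j'\in\mathcal C_j$ converging to $\gamma,\gamma'$. By (E2), $x_j:=\gamma_j(s)\ll x'_j:=\gamma'_j(t)$ for large $j$. So there are $\sigma_j\in\mathcal C_j$, maximal on $[s,t]$, and compact connected sets
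$$\{\gamma_j,\sigma_j\}\subset P_j\subset(\mathcal C_j)_{x_j},\qquad\{\sigma_j,\gamma'_j\}\subset P'_j\subset(\mathcal C_j)_{x'_j}.$$
By Lemma 1, all these sets lie in one compact subset of $\mathcal W(Q)$. Along a subsequence, $\sigma_j\to\sigma$, and $P_j\to P$ and $P'_j\to P'$ in the Hausdorff metric.

Hausdorff limits of compact connected sets are connected. Moreover $\{\gamma,\sigma\}\subset P\subset\mathcal C_x$ and $\{\sigma,\gamma'\}\subset P'\subset\mathcal C_{x'}$. Finally, $\sigma$ is maximal on $[s,t]$ by (E2). ∎

## 4. Gapless length spaces are pivoting

Let $X$ be a gapless length space with a clock $\tau$. Define the compact *slices*
$$S(x,t)=\begin{cases}J^+(x)\cap\{\tau=t\},&t\ge\tau(x),\\ J^-(x)\cap\{\tau=t\},&t\le\tau(x).\end{cases}$$

**Lemma 3.** *Every slice is nonempty and connected.*

*Proof.* We have $S(x,\tau(x))=\{x\}$, so by symmetry assume $t>\tau(x)$.

The clock is unbounded above on $J^+(x)$. Otherwise $J^+(x)$ would be compact, and a maximum point of $\tau$ on it would have empty chronological future. Choose $y\ge x$ with $\tau(y)\ge t$, and $y'\gg y$. Then $x\ll y'$, and a maximal curve from $x$ to $y'$ meets $S(x,t)$.

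Suppose that $S(x,t)=A\sqcup B$ with $A,B$ nonempty and compact. The set $G=J^+(x)\cap J^-(A)\cap J^-(B)$ is compact and contains $x$. Let $z$ maximize $\tau$ on $G$. Then $\tau(z)<t$, since otherwise $z\in A\cap B$.

Choose $a\in A$ and $b\in B$ with $z\le a$ and $z\le b$. By gaplessness there are $a_i\gg a$ and $b_i\gg b$ with $a_i\to a$ and $b_i\to b$. The set $I^-(a_i)\cap I^-(b_i)\cap\{\tau<t\}$ is a neighbourhood of $z$. By gaplessness again, it contains some $z_i\gg z$.

Maximal curves from $z_i$ to $a_i$ and to $b_i$ cross $S(x,t)$ at points $a_i'\le a_i$ and $b'_i\le b_i$. Any limit point $a'$ of $(a'_i)$ satisfies $a'\le a$ and $\tau(a')=\tau(a)$, so $a'_i\to a$. Likewise $b'_i\to b$. Since $A$ and $B$ are open in the slice, $a'_i\in A$ and $b'_i\in B$ for large $i$. Then $z_i\in G$ and $\tau(z_i)>\tau(z)$, a contradiction. ∎

**Proposition 4.** *The family $\mathcal C=\mathcal W(X)$ satisfies (P1) and (P2).*

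*Proof.* We first show that $\mathcal C_x$ is nonempty and connected. For a finite set $F\subset\mathbb R$ containing $\tau(x)$, let $C_F\subset\prod_{t\in F}S(x,t)$ be the compact set of order-preserving tuples. For $F=\{\tau(x)\}$ it is a point.

If $F'$ arises from $F$ by adding a new largest or smallest element, the fibres of the projection $C_{F'}\to C_F$ are slices. A compact Hausdorff space that maps continuously onto a connected Hausdorff space with connected fibres is connected. By Lemma 3 and induction, every $C_F$ is nonempty and connected.

The sets $C_F\times\prod_{t\notin F}S(x,t)$ form a downward directed family of nonempty compact connected subsets of $\prod_{t\in\mathbb R}S(x,t)$. Their intersection is therefore nonempty and connected, and it equals $\mathcal C_x$. The compact-open topology on $\mathcal C_x$ is compact and finer than the product topology, so the two agree. This proves the claim, and with it (P1).

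For (P2), let $\sigma$ follow $\gamma$ up to $x$, then a maximal curve from $x$ to $x'$ parametrized by $\tau$, and then $\gamma'$. The conditions on components hold because $\mathcal C_x$ and $\mathcal C_{x'}$ are connected. ∎

## 5. Smooth approximation

**Proposition 5.** *Let $X$ be a sequenced pivoting space, and let $n\ge3$, $m\in\mathbb N$ and $\varepsilon>0$. There is a sequenced $n$-dimensional spacetime $M$ with compact Cauchy hypersurfaces that has an $(m,\varepsilon)$-quasi-correspondence with $X$. If $X$ is connected, $M$ can be chosen connected.*

As in the Riemannian construction [C], we thicken a graph. Here its vertices are whole worldlines, and the thickened graph becomes the Cauchy hypersurface. The metric alternates between two regimes. In the first, an observer stays near one worldline and gains the corresponding proper time. In the second, almost no proper time elapses, but the observer can pivot to other worldlines through nearly the same event. Connected sets of worldlines play a role analogous to that of connected fibres in [FO].

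*Proof.* Fix a clock $\tau$, a family $\mathcal C$ satisfying (P1) and (P2), and a metric $\rho$ inducing the topology of $X$.

### Step 1. Constants

Put $\alpha=\varepsilon/10$ and
$$K=J^+(\{p^1,\dots,p^m\})\cap J^-(\{p^1,\dots,p^m\}).$$
Let $K'$ be a compact neighbourhood of $K$, and let $\mathcal C'$ be the compact set of members of $\mathcal C$ meeting $K'$. Fix $T>\max_{K'}|\tau|$, and a compact set $E\supset K'$ containing $\gamma([-T,T])$ for all $\gamma\in\mathcal C'$. Define
$$D(\gamma,\gamma')=\max_{|t|\le T}\rho(\gamma(t),\gamma'(t)),$$
$$\omega(s)=\sup\{|d(x,y)-d(x',y')|:\ x,y,x',y'\in E,\ \rho(x,x')\le s,\ \rho(y,y')\le s\}.$$
Then $D$ is a continuous pseudometric on $\mathcal C'$, and $\omega(s)\to0$ as $s\to0$. Make the following choices in order.

**(i)** Choose $\eta>0$ so that $\omega(2\eta)\le\alpha$ and $K'$ contains the closed $3\eta$-neighbourhood of $K$.

**(ii)** Using Lemma 1, choose $-T=t_0<\dots<t_{N+1}=T$ with $\tau(K)\subset[t_0,t_N]$, so that every $\gamma\in\mathcal C'$ maps each $[t_{k-1},t_k]$ to a set of diameter at most $\eta$.

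**(iii)** Choose $\kappa\in(0,\eta]$ with the following property. If $l\le N$, and $a_1\le b_1,\dots,a_l\le b_l$ are points of $E$ with $\rho(b_k,a_{k+1})\le\kappa$ for $k<l$, then
$$\sum_{k=1}^l d(a_k,b_k)\le d(a_1,b_l)+\alpha.\tag{1}$$
If no such $\kappa$ existed, compactness would give a chain $a_1\le b_1=a_2\le\dots\le b_l$ violating the reverse triangle inequality.

**(iv)** Choose a $\kappa/4$-net $c_1,\dots,c_L$ in $E$, and put $\varphi(x)=(\rho(x,c_i))_{i}\in\mathbb R^L$. For $x,y\in E$,
$$|\varphi(x)-\varphi(y)|_\infty\le\rho(x,y)\le|\varphi(x)-\varphi(y)|_\infty+\kappa/2.\tag{2}$$
Write $\varphi_k(\gamma)=\varphi(\gamma(t_k))$. Diameters in $\mathbb R^L$ refer to the sup norm.

**(v)** Put $\nu=3\cdot2^L+1$. Choose $\delta>0$ with $8\nu\delta\le\kappa/2$ and $N\omega(4\delta)\le\alpha$.

### Step 2. The Cauchy hypersurface

Choose a finite set $\mathcal V\subset\mathcal C'$ such that the open $D$-balls of radius $\delta$ about its members cover $\mathcal C'$. Form a graph on $\mathcal V$ by joining distinct $v,v'$ when $D(v,v')<2\delta$. For $P\subset\mathcal C'$, let $\mathcal V(P)$ be the set of vertices whose balls meet $P$. If $P$ is connected, then $\mathcal V(P)$ spans a connected subgraph.

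Take an $(n-1)$-sphere for each vertex. For each edge, remove a small open ball from each of its two spheres and insert a neck $S^{n-2}\times[0,1]$, using balls with disjoint closures. This gives a closed smooth $(n-1)$-manifold $\Sigma$. Let $\Sigma_v$ be what remains of the sphere of $v$. It is connected because $n\ge3$. Call the sets $\Sigma_v$ and the necks *pieces*.

Choose a Riemannian metric $h$ on $\Sigma$. Scale it so that, in every connected union of pieces, any two points can be joined inside that union by a path of length less than $1/2$. This is possible because there are finitely many such unions.

On the neck of an edge $e=vv'$, fix a smooth function $\xi_e$ with values in $[0,1]$, equal to $0$ near $\Sigma_v$ and to $1$ near $\Sigma_{v'}$. Extend the one-form $d\xi_e$ by zero to $\Sigma$.

For $1\le k\le N$, define a smooth function $\ell_k\ge0$ on $\Sigma$ as follows. On $\Sigma_v$ it is the constant
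$$\ell_k(v)=d(v(t_{k-1}),v(t_k)).$$
On the neck of $e=vv'$ it is $(1-\xi_e)\ell_k(v)+\xi_e\ell_k(v')$.

The *vertices of* a point $y\in\Sigma$ are $v$ if $y\in\Sigma_v$, and the two ends of $e$ if $y$ is interior to the neck of $e$. Choose one of them as the *label* $\gamma_y\in\mathcal V$.

### Step 3. The Lorentzian metric

For $b\in\{0,2\delta\}^L$, consider the grid of cubes $b+4\delta(a+[0,1)^L)$, $a\in\mathbb Z^L$. Checking one coordinate at a time shows that every set of diameter at most $2\delta$ lies in a cube of one of these $2^L$ grids.

Divide $[0,N\nu]$ into *stages* $S_k=[(k-1)\nu,k\nu]$, and each stage into $\nu$ closed *slots* of length one. The first slot of $S_k$ is its *travel slot*. The other slots form the *mixing block* $B_k$. This block consists of three consecutive *rounds* of $2^L$ slots. In each round, assign each grid to one slot.

An edge $vv'$ is *open* in a slot of $B_k$ if $\varphi_k(v)$ and $\varphi_k(v')$ lie in the same cube of that slot's grid. Otherwise it is *closed*. All edges are closed in travel slots.

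Choose smooth functions $\beta_e:\mathbb R\to[0,1]$, equal to $1$ on every slot where $e$ is closed, and to $0$ on the middle half of every slot where $e$ is open. Choose smooth functions $\chi_k\ge0$ of integral one, supported in the travel slot of $S_k$. On $M=\mathbb R\times\Sigma$ define
$$h_r=h+4\sum_e\beta_e(r)\,d\xi_e^2,\qquad\Omega(r,y)=\frac{\alpha}{N\nu}+\sum_{k=1}^N\chi_k(r)\ell_k(y),$$
$$g=\Omega^2(-dr^2+h_r),$$
with $\partial_r$ future directed.

Future causal curves have the form $(r,y(r))$ with $|y'|_{h_r}\le1$. Since $h_r\ge h$ and $\Sigma$ is compact, each $\{r\}\times\Sigma$ is a Cauchy hypersurface. The length of a causal curve is at most $\int\Omega\,dr$, with equality when $y$ is constant.

Let $d_M$ be the Lorentzian distance of $g$, and put $M_*=[0,N\nu)\times\Sigma$. We say that $z=(r,y)\in M_*$ *has stage $k$* if $(k-1)\nu\le r<k\nu$. In that case define
$$f(z)=\gamma_y(t_k)\in E.$$

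### Step 4. The upper bound

We show that
$$d_M(z,z')\le d(f(z),f(z'))+4\alpha\qquad\text{for all }z,z'\in M_*.\tag{3}$$

Consider a causal curve during one slot. If $e$ is closed, then $|d\xi_e(y')|\le1/2$, so the curve cannot traverse the neck of $e$ during the slot. Hence all $v$ for which it visits $\Sigma_v$ lie in one component $H$ of the graph formed by $\mathcal V$ and the open edges. If it visits no $\Sigma_v$, it stays in one neck, and we take $H$ to be the component of either end. In both cases, every vertex of every point $y(r)$ during the slot lies in $H$ or is adjacent to $H$.

- In a travel slot, $H$ is a single vertex. So all these vertices are within $D$-distance $4\delta$ of one another.
- In a slot of $B_k$, the set $\varphi_k(H)$ lies in one cube. So the values of $\varphi_k$ at these vertices form a set of diameter at most $8\delta$.

Summing over the $\nu$ slots of $S_k$ and using (2), we obtain along the curve
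$$\rho\big(\gamma_{y(r)}(t_k),\gamma_{y(r')}(t_k)\big)\le8\nu\delta+\kappa/2\le\kappa\qquad\text{for }r,r'\in S_k.\tag{4}$$

Now let the curve run from $z$, of stage $i$, to $z'$, of stage $j$. For $i\le k\le j$, let $\gamma^k$ be the label at the curve's first parameter value in $S_k$. Put $a_k=\gamma^k(t_{k-1})$ and $b_k=\gamma^k(t_k)$. Then $a_k\le b_k$ and $b_i=f(z)$. By (4) and (ii),
$$\rho(b_k,a_{k+1})\le\kappa,\qquad\rho(a_i,f(z))\le\eta,\qquad\rho(b_j,f(z'))\le\kappa\le\eta.$$

If the curve meets the travel slot of $S_k$, its first parameter value in $S_k$ lies in that slot. So $\ell_k\le d(a_k,b_k)+\omega(4\delta)$ along the curve during that slot. By (1), the length of the curve is at most
$$\alpha+\sum_{k=i}^jd(a_k,b_k)+N\omega(4\delta)\le d(a_i,b_j)+3\alpha\le d(f(z),f(z'))+4\alpha.$$
This proves (3).

### Step 5. The lower bound

**Claim.** *Let $1\le k\le N$, and let $P\subset\mathcal C'$ be a connected set whose members all agree at $t_k$. If $\gamma_y,\gamma_{y'}\in\mathcal V(P)$, there is a causal curve that is at $y$ when $B_k$ begins and at $y'$ when $B_k$ ends.*

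To see this, let $H$ be a connected subgraph such that $\varphi_k(H)$ has diameter at most $2\delta$. In every round of $B_k$ there is a slot in which all edges of $H$ are open. During the middle half of that slot, $h_r=h$ on the union of the pieces of $H$. By the choice of $h$, a causal curve can then move between any two points of this union.

The diameter condition holds for a single edge, and for the subgraph spanned by $\mathcal V(P)$. Use the first round to move from $y$ into $\Sigma_{\gamma_y}$, the second to move to $\Sigma_{\gamma_{y'}}$, and the third to move to $y'$. Keep the position in $\Sigma$ constant at all other times. This proves the claim.

We now show that
$$d_M(z,z')\ge d(f(z),f(z'))-2\alpha\qquad\text{if }f(z),f(z')\text{ lie within }2\eta\text{ of }K.\tag{5}$$

Let $z=(r,y)$ and $z'=(r',y')$ have stages $i$ and $j$. The points $x=\gamma_y(t_{i+1})$ and $x'=\gamma_{y'}(t_{j-1})$ lie within $\eta$ of $f(z)$ and $f(z')$ respectively. Hence they lie in $K'$, and
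$$d(x,x')\ge d(f(z),f(z'))-\alpha.$$
If $d(x,x')=0$, then (5) is trivial. So assume $x\ll x'$, which forces $i+1<j-1$.

By (P2) there are a worldline $\sigma$, maximal on $[t_{i+1},t_{j-1}]$, and connected sets $P\subset\mathcal C_x$ and $P'\subset\mathcal C_{x'}$ with $\gamma_y,\sigma\in P$ and $\sigma,\gamma_{y'}\in P'$. Both sets lie in $\mathcal C'$. Choose $v\in\mathcal V$ with $D(v,\sigma)<\delta$, and a point $y''\in\Sigma_v$. Then $\gamma_y,v\in\mathcal V(P)$ and $v,\gamma_{y'}\in\mathcal V(P')$.

By the claim, there is a causal curve from $z$ to $z'$ that moves from $y$ to $y''$ during $B_{i+1}$, moves from $y''$ to $y'$ during $B_{j-1}$, and otherwise has constant position in $\Sigma$. It is at $y''$ during the travel slots of stages $i+2,\dots,j-1$. Its length is therefore at least
$$\sum_{k=i+2}^{j-1}d(v(t_{k-1}),v(t_k))\ge\sum_{k=i+2}^{j-1}d(\sigma(t_{k-1}),\sigma(t_k))-N\omega(\delta)\ge d(x,x')-\alpha.$$
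This proves (5).

### Step 6. The quasi-correspondence

Put
$$R=\{(z,x)\in M_*\times K:\rho(f(z),x)\le2\eta\}.$$
By (3), (5) and (i), $\operatorname{dis}R\le5\alpha<\varepsilon$.

Every $x\in K$ has a partner. Indeed, choose $\gamma\in\mathcal C_x$, a vertex $v$ with $D(v,\gamma)<\delta$, and $k\le N$ with $\tau(x)\in[t_{k-1},t_k]$. Any point of stage $k$ over $\Sigma_v$ is a partner of $x$, since $\rho(v(t_k),x)\le\delta+\eta\le 2\eta$. Note that $K$ contains $I^m_\varepsilon(X)$ and $p^1,\dots,p^m$.

Choose such partners $q^1,\dots,q^m$ of $p^1,\dots,p^m$. Append a dense sequence to obtain a generating sequence of $M$.

Let $z\in I^m_\varepsilon(M)$, say $d_M(q^a,z)\ge\varepsilon$ and $d_M(z,q^b)\ge\varepsilon$. Then $z\in M_*$, because $r$ increases along causal curves. By (3) and (i), both $d(p^a,f(z))$ and $d(f(z),p^b)$ are at least $\varepsilon-5\alpha>0$. Thus $f(z)\in K$ and $(z,f(z))\in R$. So $R$ is an $(m,\varepsilon)$-quasi-correspondence.

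### Step 7. Connectedness

Suppose that $X$ is connected. The equivalence relation generated by $\ll$ has open classes, so it has only one class. Choose points $\hat p^a\gg p^a$ for $a\le m$, and join them to one another by finite zigzags of chronologically related points. In Step 1, take $K'$ to contain these zigzags.

By (P2), members of $\mathcal C$ through chronologically related points of $K'$ lie in the same component of $\mathcal C'$. Each $x\in K$ satisfies $x\ll\hat p^a$ for some $a$. With (P1), this shows that all members of $\mathcal C$ meeting $K$ lie in one component $P$ of $\mathcal C'$.

The partners of points of $K$ constructed in Step 6 lie over pieces $\Sigma_v$ with $v\in\mathcal V(P)$, hence in one component of $M$. Replace $M$ by that component, choose the dense sequence in it, and restrict $R$. ∎

**Proof of Theorems A and B.** Spacetimes are gapless length spaces, so (1) implies (2) in Theorem A. Proposition 4 gives (2)⇒(3), and Proposition 2 gives (3)⇒(4). Proposition 5 with $(m,\varepsilon)=(j,1/j)$ gives (4)⇒(5), together with the statement on connectedness. The implication (5)⇒(1) is trivial. Theorem B follows from Proposition 4 and Theorem A. ∎

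## 6. Proof of Theorem C

### 6.1 Two length spaces

Let $Z=[0,1]^2$. For nonempty compact $F,G\subset Z$ put
$$e(F,G)=\max_{b\in G}\operatorname{dist}(b,F).$$
This function is continuous in the Hausdorff metric and satisfies $e(F,H)\le e(F,G)+e(G,H)$.

For $i=1,2$, let $\mathcal F_i$ consist of the axis-parallel rectangles in $Z$ of width $\lambda$ and height $\lambda^i$, where $0\le\lambda\le1$. Within $\mathcal F_i$, one can shrink $Z$ continuously through nested rectangles to any member, and any member to any of its points.

For $\mathcal F=\mathcal F_1$ or $\mathcal F=\mathcal F_1\cup\mathcal F_2$, let
$$X(\mathcal F)=\{(t,Z):t\le0\}\cup\{(0,F):F\in\mathcal F\}\cup\{(t,\{b\}):t\ge0,\ b\in Z\},$$
with the product topology. This set is connected. The function $t$ is proper on it, and the width $\lambda$ is continuous.

Write $(s,F)\preceq(t,G)$ if $e(F,G)\le t-s$. In that case put
$$d((s,F),(t,G))=\sqrt{(t-s)^2-e(F,G)^2},$$
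and otherwise put $d=0$. Then $d$ is continuous and $\preceq$ is transitive. The reverse triangle inequality along $\preceq$ follows from that of the Minkowski plane. In particular, $\preceq$ implies $\le$.

Suppose that $(s,F)\le(t,G)$. Testing against $(-T,Z)$ for large $T$ gives $s\le t$. If $s=t$, testing against the points $(T,\{b\})$ gives $G\subset F$. If $s<t$, then $F=Z$ or $G$ is a point. It follows that $d$ separates points, and that along $\le$ the function $t$ is nondecreasing and $\lambda$ is nonincreasing.

Diamonds are relatively compact because $t$ is proper. The points $(-k,Z)$ and $(k,\{0\})$, $k\in\mathbb N$, generate. So $X(\mathcal F)$ is a space.

It is also a length space. Let $(s,F)\ll(t,G)$.

- If $s<0$, join the two points by a curve along which time is nondecreasing and the sets are nested. On this curve $d$ is the difference of times, so the curve is maximal.
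- If $s\ge0$, then $G=\{c\}$. Let $b$ be the point of $F$ nearest to $c$. Shrink $F$ to $\{b\}$, and then follow the straight segment from $(s,b)$ to $(t,c)$. This curve is maximal, because $b$ is the point of $F$ nearest to every point of $[b,c]$.

Both kinds of curve are $\preceq$-increasing.

### 6.2 The space $X(\mathcal F_1\cup\mathcal F_2)$ is not pivoting

The set $\{\lambda=1/2\}$ is the disjoint union of two nonempty compact sets $\Lambda_1,\Lambda_2$, consisting of the rectangles of heights $1/2$ and $1/4$.

Along a worldline, $t$ is monotone, and it is unbounded in both directions because it is proper. So $\lambda$ passes continuously and monotonically from $1$ to $0$, and equals $1/2$ on a nonempty interval of parameters. Hence each worldline meets exactly one $\Lambda_i$. By Lemma 1, the worldline space is the disjoint union of two corresponding compact sets $\mathcal W_1,\mathcal W_2$.

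A family satisfying (P1) contains some $\gamma\in\mathcal W_1$ and some $\gamma'\in\mathcal W_2$. A point of $\gamma$ with $t<0$ chronologically precedes a point of $\gamma'$ with $t>0$. So (P2) would put $\gamma$ and $\gamma'$ in one connected set of worldlines, which is impossible.

By Theorem A, this connected length space is not a GH-limit of spacetimes, for any generating sequence.

### 6.3 The space $X(\mathcal F_1)$ is pivoting but not gapless

The chronological future of $(0,Z)$ lies in $\{\lambda=0\}$, so the space is not gapless. (Degenerate regions in limit spaces go back to Noldus [N].)

The function $\tau=t-\lambda$ is strictly increasing and proper, hence a clock. Its value determines both $t$ and $\lambda$. Let $\mathcal C$ be the closed set of $\preceq$-increasing worldlines. The shrinking property in §6.1 gives (P1).

The function $e$ is jointly convex under Minkowski combinations, and such combinations preserve axis-parallel squares of a given size. Pointwise Minkowski combinations therefore join any two members of $\mathcal C_x$ by a path in $\mathcal C_x$. Concatenation with the maximal curves of §6.1 now gives (P2), as in Proposition 4.

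### 6.4 Dimension two does not suffice

Label the vertices of a regular planar hexagon of side one cyclically as $a_1,b_1,a_2,b_2,a_3,b_3$. Choose $a_0=b_0$ far from the hexagon. In $\mathbb R^{1,2}$ put
$$x_i=(0,a_i),\qquad y_i^-=(1,b_i),\qquad y_i=(3/2,b_i)\qquad(0\le i\le3),$$
and choose $o$ in the chronological past of all these points.

We have $x_i\ll y_k$ if $i=k=0$, or if $a_i$ and $b_k$ are adjacent in the hexagon. In all other cases $x_i\not\le y_k$. Also $y^-_k\ll y_k$ and $y_k^-\not\le x_i$.

Suppose that two-dimensional spacetimes converge to $\mathbb R^{1,2}$. By (E1), (E2) and the closedness of the order on $Q$, one of them contains points with all the relations and non-relations just listed. We give them the same names and work in the component containing $o$.

The function $\psi=\sum_kd(y_k^-,\cdot)$ is continuous and nondecreasing. It vanishes at every $x_i$ and is positive at every $y_k$. Adding a large multiple of $\psi$ to a clock gives a clock with a level set $S$ that lies above every $x_i$ and below every $y_k$. This level set is a Cauchy hypersurface, hence homeomorphic to a line or a circle.

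By Lemma 3, the sets $A_i=J^+(x_i)\cap S$ and $B_k=J^-(y_k)\cap S$ are compact and connected. They intersect exactly when $x_i\le y_k$. A point of $A_0\cap B_0$ lies in none of the other six sets. After removing it from $S$, we may regard those six sets as compact intervals in $\mathbb R$. For $i,k\ge1$, the interval $A_i$ meets $B_k$ exactly when $a_i$ and $b_k$ are adjacent.

Among the six intervals, take one with the smallest right endpoint $r$. By symmetry, suppose it is $A_1$. Its two neighbours $B,B'$ in the hexagon both contain $r$. Say $\max B\le\max B'$. The other neighbour $A'$ of $B$ satisfies $\max A'\ge r$ and $\min A'\le\max B\le\max B'$. So $A'$ meets $[r,\max B']\subset B'$. But $A'$ and $B'$ are opposite in the hexagon, a contradiction.

This completes the proof of Theorem C. ∎

## References

[BM] M. Braun, R. J. McCann, *Causal convergence conditions through variable timelike Ricci curvature bounds*, arXiv:2312.17158.

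[BMS] A. Bykov, E. Minguzzi, S. Suhr, *Lorentzian metric spaces and GH-convergence: the unbounded case*, Lett. Math. Phys. 115 (2025), 63; arXiv:2412.04311.

[BN] L. Bombelli, J. Noldus, *The moduli space of isometry classes of globally hyperbolic spacetimes*, arXiv:gr-qc/0402049.

[C] M. Cassorla, *Approximating compact inner metric spaces by surfaces*, Indiana Univ. Math. J. 41 (1992), 505–513.

[FO] S. C. Ferry, B. L. Okun, *Approximating topological metrics by Riemannian metrics*, Proc. Amer. Math. Soc. 123 (1995), 1865–1872.

[Mi] E. Minguzzi, *Results on Lorentzian metric spaces*, arXiv:2510.24423.

[MoS] A. Mondino, C. Sämann, *Lorentzian Gromov–Hausdorff convergence and pre-compactness*, arXiv:2504.10380.

[MS] E. Minguzzi, S. Suhr, *Lorentzian metric spaces and their Gromov–Hausdorff convergence*, Lett. Math. Phys. 114 (2024); arXiv:2209.14384.

[Mü] O. Müller, *Gromov–Hausdorff metrics and dimensions of Lorentzian length spaces*, arXiv:2209.12736.

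[N] J. Noldus, *The limit space of a Cauchy sequence of globally hyperbolic spacetimes*, arXiv:gr-qc/0308075.
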